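\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\HH{\mathfrak{H}}
\def\CM{\mathrm{CM}}

\title{Kummer's Elliptic Curves and the Involutions of Heegner and Regge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The involutions of Regge and Heegner act on the rational solutions of the Cayley--Menger equations of a tetrahedron and of a plane quadrilateral. Patterson asked how large a group they generate together with permutations and sign changes, and suggested that it is finite. We show that in both cases it is infinite and contains $\Z^2$ and a non-abelian free group. The reason is that it contains translations of the elliptic curves which describe the sliding of a vertex along an edge. We deduce that, under an explicit genericity condition, the orbit of a single rational tetrahedron is dense among all tetrahedra, and the orbit of a single rational quadrilateral is dense among all quadrilaterals.
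\end{abstract}

\section{Introduction}

\subsection{Rational tetrahedra and their symmetries}

Four points $A_1,A_2,A_3,A_4$ of Euclidean space determine a vector of distances
\[
d=(d_{12},d_{13},d_{14},d_{23},d_{24},d_{34}).
\]
The volume $V$ of their convex hull satisfies $144V^2=\CM(d)$, where
\[
\CM(d)=\frac12
\begin{vmatrix}
0&1&1&1&1\\
1&0&d_{12}^2&d_{13}^2&d_{14}^2\\
1&d_{12}^2&0&d_{23}^2&d_{24}^2\\
1&d_{13}^2&d_{23}^2&0&d_{34}^2\\
1&d_{14}^2&d_{24}^2&d_{34}^2&0
\end{vmatrix}.
\]
A tetrahedron is called {\it rational} if its edges and its volume are rational. A {\it rational quadrilateral} consists of four coplanar points with rational distances. The problem of finding these figures goes back to Kummer \cite{Kum48}; its history is told in \cite{Pat26}. We regard $d$ as a point of $\P^5$ and denote the hypersurface $\CM=0$ by $Z$.

The polynomial $\CM$ is invariant under permutations of the vertices and under sign changes of the coordinates. Less obviously, it is invariant under the {\it Regge involution}
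\[
R(d)=(d_{12},\,m-d_{13},\,m-d_{14},\,m-d_{23},\,m-d_{24},\,d_{34}),\qquad m=\frac{d_{13}+d_{14}+d_{23}+d_{24}}{2},
\]
see \cite{PR68}. These linear maps generate the Weyl group $W(D_6)$ of order $23040$, in which $R$ is a reflection, see \cite{DL03}, \cite{Rud22}.

Another symmetry comes from the inversion centered at $A_4$. It gives the {\it Heegner involution}
\[
H(d)=(d_{12}d_{34},\;d_{13}d_{24},\;d_{24}d_{34},\;d_{14}d_{23},\;d_{14}d_{34},\;d_{14}d_{24}),
\]
a birational involution of $\P^5$ with $\CM(H(d))=(d_{14}d_{24}d_{34})^2\,\CM(d)$. (The formula in \cite{Pat26} differs from this one by permutations of the vertices.) Heegner showed in unpublished work that $H$ and the permutations generate the symmetric group $S_5$. For quadrilaterals he enlarged this symmetry to $S_6$ by means of a further involution, due to Kummer. An account of both results is given in \cite{Pat26}.

Let $G$ be the group of birational transformations of $\P^5$ generated by $R$, $H$, the permutations of the vertices and the sign changes. Its elements are defined over $\Q$ and multiply $\CM$ by squares, so they act on the solutions of both Diophantine problems. Denote by $G_Z$ the group of birational transformations of $Z$ induced by $G$. Patterson \cite[\S 1, \S 7]{Pat26} raised the following problem.

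\begin{center}
\begin{minipage}{30em}
How large is the group generated by the symmetries of Regge and Heegner? In particular, is it finite?
\end{minipage}
\end{center}

He reports experiments which seem to indicate that $G$ is finite, and he expects a finite group for quadrilaterals as well. Our first theorem shows that neither group is finite.

\begin{theorem}\label{TheoremInfinite}
Let $s$ be the transposition of the vertices $A_3$ and $A_4$. The element $H\circ R\circ s$ has infinite order in $G$ and in $G_Z$. Each of the groups $G$ and $G_Z$ contains $\Z^2$ and a free group of rank two.
\end{theorem}

Notice that no sign changes are needed to produce an element of infinite order.

\subsection{Dense orbits}\label{SectionIntroOrbits}

The {\it orbit} of a point $d\in\P^5(\Q)$ is the set of points $g(d)$, where $g$ runs over the elements of $G$ which are regular at $d$. We say that a configuration of four points {\it lies in the orbit} if its vector of distances does. It turns out that most orbits are as large as possible.

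For points $z,z'$ of the upper half-plane $\HH$ put
\[
I_{\pm}(z,z')=\int_0^\infty\frac{dx}{|x\mp z|\,|x\mp z'|},\qquad \rho(z,z')=\frac{I_+}{I_++I_-}\in(0,1).
\]

\begin{definition}\label{DefinitionFree}
A pair $(z,z')\in\HH^2$ is called free if $z\neq z'$ and
\[
\rho(z,z')\notin\left\{\tfrac14,\ \tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac34\right\}.
\]
Let $A_1,A_2,A_3,A_4$ be distinct points and let $\{i,j,k,l\}=\{1,2,3,4\}$. The oriented edge $A_iA_j$ is called free if the numbers
\[
z=d_{ik}\exp\bigl(\sqrt{-1}\,\angle A_jA_iA_k\bigr),\qquad z'=d_{il}\exp\bigl(\sqrt{-1}\,\angle A_jA_iA_l\bigr)
\]
lie in $\HH$ and form a free pair.
\end{definition}

Four points of $\R^3$ are {\it non-degenerate} if they are not coplanar. Four points of $\R^2$ are {\it non-degenerate} if no three of them are collinear. In both cases the configurations with a free edge form an open dense set, see Corollary \ref{CorollaryGeneric}.

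\begin{theorem}\label{TheoremDense}
Let $n\in\{2,3\}$. Consider a non-degenerate configuration of four points in $\R^n$ with rational distances and at least one free edge. Then the configurations lying in its orbit are dense in $(\R^n)^4$.
\end{theorem}

The hypothesis is easy to check. We do this for the two examples examined in \cite[\S 7]{Pat26}.

\begin{corollary}\label{CorollaryExamples}
Every tetrahedron is, up to similarity, a limit of rational tetrahedra from the orbit of
\[
(2,5,7,6,8,4).
\]
Every plane quadrilateral is, up to similarity, a limit of rational quadrilaterals from the orbit of
\[
\left(2,5,\tfrac{20}{7},6,\tfrac87,\tfrac{41}{7}\right).
\]
\end{corollary}

Mordell \cite{Mor60} proved that rational quadrilaterals are dense, and Almering \cite{Alm63} proved that the points at rational distances from the vertices of a triangle with rational sides are dense in its plane. Corollary \ref{CorollaryExamples} shows that one quadrilateral and its images under $G$ already suffice for Mordell's theorem.

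\begin{remark}
We do not obtain a presentation of $G$. We also leave open whether the hypothesis on a free edge can be dropped for rational tetrahedra and quadrilaterals.
\end{remark}

\subsection{Sliding a vertex along an edge}\label{SectionIntroSliding}

Keep the triangle $A_1A_2A_3$ fixed and move $A_4$ along the line $A_3A_4$. To describe this motion we rename the coordinates:
\begin{equation}\label{FormulaNames}
e=d_{12},\qquad x=d_{34},\qquad a_i=d_{i3},\qquad y_i=d_{i4}\qquad (i=1,2).
\end{equation}
The quantities
\begin{equation}\label{FormulaAlpha}
\alpha_i=\frac{x^2+a_i^2-y_i^2}{2x}
\end{equation}
are equal to $a_i\cos\angle A_4A_3A_i$ and do not change during the motion. Hence the point $(x:y_1:y_2:1)$ stays on the curve $E\subset\P^3$ given by
\begin{equation}\label{FormulaCurve}
y_1^2=f_1(x,t),\qquad y_2^2=f_2(x,t),\qquad f_i(x,t)=x^2-2\alpha_ixt+a_i^2t^2 .
\end{equation}
In general $E$ has genus one. For plane configurations these are essentially the curves used in \cite{Kum48} and \cite{Mor60}, and we call them {\it Kummer's curves}. They are the fibers of the rational map
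\[
\pi\colon\P^5\dashrightarrow\P^4,\qquad \pi(d)=(e:a_1:a_2:\alpha_1:\alpha_2).
\]
Each of them carries eight obvious points, which in the coordinates $(x:y_1:y_2:t)$ are
\[
O_{\epsilon_1\epsilon_2}=(0:\epsilon_1a_1:\epsilon_2a_2:1),\qquad \infty_{\epsilon_1\epsilon_2}=(1:\epsilon_1:\epsilon_2:0),\qquad \epsilon_1,\epsilon_2\in\{+,-\}.
\]
Both Theorem \ref{TheoremInfinite} and Theorem \ref{TheoremDense} are consequences of the following result.

\begin{theorem}\label{TheoremTranslations}
The group $G$ contains elements $\tau_1,\tau_2$ which preserve $\pi$ and act on Kummer's curves as the translations by the divisor classes
\[
O_{++}-\infty_{++}\qquad\text{and}\qquad O_{+-}-\infty_{++}.
\]
Both are conjugate in $G$ to $(H\circ R\circ s)^2$.
\end{theorem}

\begin{example}
For the tetrahedron $(2,5,7,6,8,4)$ Kummer's curve is
\[
y_1^2=x^2+2x+25,\qquad y_2^2=x^2+3x+36,
\]
and along it $V=\frac32|x|$. The map $\tau_1$ sends the given point, where $x=4$, to a point where $x=-\frac{483}{104}$. After scaling we obtain the tetrahedron $(208,520,635,624,687,483)$ of volume $7836192$.
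\end{example}

The idea behind Theorem \ref{TheoremTranslations} is as follows. In $W(D_6)$ the map $R\circ s$ is conjugate to the sign change of $y_2$, which is an involution of Kummer's curve with rational quotient. The same conjugation turns $H$ into a map which permutes Kummer's curves. This produces a second involution of each curve, and the product of the two is a translation. The details are given in \S\ref{SectionTranslations}.

In \S\ref{SectionReal} we show that $\rho/2$ is the rotation number of $\tau_1$, and combine this with Mazur's bound on torsion. In \S\ref{SectionProofs} we let the vertices slide along different edges in turn. Passing between several elliptic fibrations is a known way to prove density, see \cite{SD13} for rational points and \cite{Can01} for automorphisms of K3 surfaces.

\subsection{Notation and conventions}

Varieties are considered over $\C$ unless a field is indicated. The word ``dense'' refers to the real topology unless we say ``Zariski dense''. The polynomial $\CM$ is irreducible \cite{DS05}. Since $H$ is an automorphism of the complement of the coordinate hyperplanes, every generator of $G$ restricts to a birational transformation of $Z$, so $G_Z$ is well defined.

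If $g$ is regular at $d$ and $g'$ is regular at $g(d)$, then $g'g$ is regular at $d$. Thus the orbit of $d$ contains the orbit of each of its points. All configurations lying in the orbit of a rational point have rational distances after a scaling. We use both facts without comment.

\section{Translations of Kummer's curves}\label{SectionTranslations}

\subsection{The family of Kummer's curves}\label{SectionFamily}

Let $S\subset\P^4$ be the open set of points $b=(e:a_1:a_2:\alpha_1:\alpha_2)$ such that $a_1a_2\neq0$ and the binary form $f_1f_2$ has four distinct roots. For $b\in S$ the equations (\ref{FormulaCurve}) define a smooth intersection of two quadrics $E_b$, which is a curve of genus one. A rescaling of the coordinates of $b$ amounts to a rescaling of $t$. With the normalization $a_1=1$ we obtain a smooth projective family $\mathcal E\to S$ with eight sections $O_{\epsilon_1\epsilon_2}$, $\infty_{\epsilon_1\epsilon_2}$.

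Consider the morphism
\[
\mathcal E\longrightarrow\P^5,\qquad (d_{12},d_{13},d_{14},d_{23},d_{24},d_{34})=(et,\,a_1t,\,y_1,\,a_2t,\,y_2,\,x).
\]
By (\ref{FormulaAlpha}) it maps the open set $xt\neq0$ isomorphically onto
\[
U=\{d\in\P^5\mid d_{13}d_{34}\neq0,\ \pi(d)\in S\},
\]
and it identifies the projection $\mathcal E\to S$ with $\pi$. The translation by a difference of two sections is an automorphism of $\mathcal E$. Therefore any product of such translations defines a birational transformation of $\P^5$ which is regular at every point of $U$.

The polynomial $\CM$ is four times the Gram determinant of the vectors $A_1-A_3$, $A_2-A_3$, $A_4-A_3$. Splitting off the components parallel to the last vector, we get
\begin{equation}\label{FormulaCM}
\CM=4x^2\,\Delta,\qquad \Delta=(a_1^2-\alpha_1^2)(a_2^2-\alpha_2^2)-\left(\frac{a_1^2+a_2^2-e^2}{2}-\alpha_1\alpha_2\right)^2 .
\end{equation}
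So $Z\cap U$ is the union of the fibers over the points $b\in S$ with $\Delta(b)=0$.

Two sign changes will be important for us:
\[
\iota\colon (y_1,y_2)\longmapsto(y_1,-y_2),\qquad\sigma\colon(y_1,y_2)\longmapsto(-y_1,-y_2).
\]
They belong to $G$ and preserve every curve $E_b$. Since $f_1$ and $f_2$ have no common root, $\sigma$ has no fixed points on $E_b$. Hence it is a translation of order two, namely the translation by $\infty_{--}-\infty_{++}$.

\subsection{Heron factors}

Consider the vectors of linear forms
\begin{align*}
h=(h_1,h_2,h_3,h_4)&=(x+a_2+y_2,\ \ x-a_2-y_2,\ \ -x-a_1+y_1,\ \ -x+a_1-y_1),\\
k=(k_1,k_2,k_3,k_4)&=(x+a_2-y_2,\ \ x-a_2+y_2,\ \ -x-a_1-y_1,\ \ -x+a_1+y_1).
\end{align*}
Up to signs, their entries are the eight factors in Heron's formulas for the faces $A_2A_3A_4$ and $A_1A_3A_4$. By (\ref{FormulaAlpha}),
\begin{equation}\label{FormulaProducts}
(2ex,\,h_1k_1,\,h_2k_2,\,h_3k_3,\,h_4k_4)=2x\cdot(e,\ \alpha_2+a_2,\ \alpha_2-a_2,\ \alpha_1+a_1,\ \alpha_1-a_1).
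\end{equation}
Thus, after a linear change of coordinates in $\P^4$, the map $\pi$ is given by the five quadrics on the left.

Let $w\in G$ be the Regge involution followed by the sign change of $d_{23}$, and put
\[
J=w^{-1}\circ H\circ w\in G.
\]
This is a birational involution of $\P^5$. The map $w$ preserves $e$ and $x$. The coordinates $d_{13},d_{23},d_{14},d_{24}$ of the point $w(d)$ are
\[
p=m-a_1,\qquad q=a_2-m,\qquad u=m-y_1,\qquad v=m-y_2,
\]
where $2m=a_1+a_2+y_1+y_2$. They satisfy
\begin{equation}\label{FormulaW}
p+u=a_2+y_2,\qquad p-u=y_1-a_1,\qquad q+v=a_2-y_2,\qquad q-v=-a_1-y_1 .
\end{equation}

\begin{lemma}\label{LemmaJ}
View $J$ as a quadratic map of $\C^6$. Then
\[
h\circ J=v\cdot(h_1,h_4,h_3,h_2),\qquad k\circ J=u\cdot(k_1,k_4,k_3,k_2),\qquad (ex)\circ J=uv\cdot ex .
\]
In particular, $\pi\circ J=\lambda\circ\pi$ for a linear involution $\lambda$ of $\P^4$.
\end{lemma}

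\begin{proof}
By (\ref{FormulaW}) we have
\begin{align*}
h&=(x+p+u,\ \ x-p-u,\ \ -x+p-u,\ \ -x-p+u),\\
k&=(x+q+v,\ \ x-q-v,\ \ -x+q-v,\ \ -x-q+v).
\end{align*}
In the coordinates $(e,x,p,q,u,v)$ the map $J$ is given by the formula for $H$:
\[
(e,x,p,q,u,v)\longmapsto(ex,\ uv,\ pv,\ qu,\ vx,\ ux).
\]
It sends $(x,p,u)$ to $v\cdot(u,p,x)$ and $(x,q,v)$ to $u\cdot(v,q,x)$. Exchanging $x$ and $u$ fixes $h_1,h_3$ and exchanges $h_2,h_4$. Exchanging $x$ and $v$ has the same effect on $k$. This gives the three formulas.

Consequently $J$ multiplies the five quadrics in (\ref{FormulaProducts}) by the common factor $uv$ and exchanges $h_2k_2$ with $h_4k_4$. The last statement follows.
\end{proof}

\begin{lemma}\label{LemmaConjugate}
We have $w\circ\iota\circ w^{-1}=R\circ s$.
\end{lemma}

\begin{proof}
By (\ref{FormulaW}), the map on the left exchanges $d_{13}+d_{14}$ with $d_{23}+d_{24}$ and preserves $d_{13}-d_{14}$, $d_{23}-d_{24}$, $d_{12}$ and $d_{34}$. The map $R$ exchanges the two sums and negates the two differences. The map $s$ preserves the sums and negates the differences. Both $R$ and $s$ preserve $d_{12}$ and $d_{34}$.
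\end{proof}

\subsection{Proof of Theorem \ref{TheoremTranslations}}

\begin{lemma}\label{LemmaDivisors}
On the curve $E_b$ we have
\begin{align*}
\operatorname{div}(h_3/h_4)&=\infty_{++}+\infty_{+-}-\infty_{-+}-\infty_{--},\\
\operatorname{div}(h_3/h_2)&=O_{++}+\infty_{+-}-O_{--}-\infty_{-+}.
\end{align*}
\end{lemma}

\begin{proof}
In the coordinates $(x:y_1:y_2:t)$ the forms $h_2,h_3,h_4$ define the planes
\[
y_2=x-a_2t,\qquad y_1=x+a_1t,\qquad y_1=a_1t-x .
\]
Each plane contains four of the eight marked points, and $E_b$ has degree four. So the three plane sections are, respectively,
\begin{align*}
&O_{+-}+O_{--}+\infty_{++}+\infty_{-+},\\
&O_{++}+O_{+-}+\infty_{++}+\infty_{+-},\\
&O_{++}+O_{+-}+\infty_{-+}+\infty_{--}.
\end{align*}
The lemma follows by subtraction.
\end{proof}

Put $\kappa=J\circ\iota\circ J\in G$. This is a non-trivial involution. By Lemma \ref{LemmaJ} it preserves $\pi$, so it induces a non-trivial automorphism of the generic fiber of $\mathcal E$.

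The function $h_3/h_4$ does not involve $y_2$, so it is invariant under $\iota$. Hence the function
\[
(h_3/h_4)\circ J=h_3/h_2
\]
is invariant under $\kappa$. By Lemma \ref{LemmaDivisors} both functions have degree two on the generic fiber. Therefore $\iota$ and $\kappa$ are the deck transformations of these double covers, and for every point $X$ of the fiber we have linear equivalences
\[
X+\iota(X)\sim\infty_{++}+\infty_{+-},\qquad X+\kappa(X)\sim O_{++}+\infty_{+-}.
\]
Applying the second equivalence to $\iota(X)$ and subtracting the first, we get
\[
\kappa(\iota(X))\sim X+O_{++}-\infty_{++}.
\]
So $\tau_1=\kappa\circ\iota=(J\circ\iota)^2$ is the first of the required translations. By Lemma \ref{LemmaConjugate},
\[
w\circ\tau_1\circ w^{-1}=(H\circ R\circ s)^2 .
\]

The sign change of $a_2$ does not affect the equations (\ref{FormulaCurve}). It preserves the label $\infty_{++}$ and exchanges the labels $O_{++}$ and $O_{+-}$. Conjugating $\tau_1$ by this sign change, we obtain $\tau_2$. \qed

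\section{Real points of Kummer's curves}\label{SectionReal}

\subsection{Rotation numbers}

Consider four distinct points of $\R^n$ such that neither $A_1$ nor $A_2$ lies on the line $A_3A_4$. Let $z_1,z_2\in\HH$ be the numbers attached to the oriented edge $A_3A_4$ in Definition \ref{DefinitionFree}. Then
\[
f_i(x,1)=|x-z_i|^2\qquad (x\in\R).
\]
This is the squared distance from $A_i$ to the point of the line $A_3A_4$ at signed distance $x$ from $A_3$. Suppose that $z_1\neq z_2$. Then $d\in U$. We regard the curve $E$ through $d$ as a real elliptic curve with origin $\infty_{++}$.

\begin{lemma}\label{LemmaRotation}
The group $E(\R)$ has two components. The identity component $E^+$ contains $d$ and does not contain $O_{+-}$. There is an isomorphism $E^+\cong\R/\Z$ sending $\infty_{--}$ to $\frac12$ and $O_{++}$ to $\frac12\rho(z_1,z_2)$.
\end{lemma}

\begin{proof}
The forms $f_i$ are positive definite, so $E(\R)$ is the disjoint union of the sets
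\[
E^{\pm}=\left\{\bigl(x:\sqrt{f_1(x,t)}:\pm\sqrt{f_2(x,t)}:t\bigr)\right\}.
\]
Each of them is parametrized bijectively by the circle of rays in the $(x,t)$-plane. Clearly $d\in E^+$ and $O_{+-}\in E^-$. The points $\infty_{++}$, $O_{++}$, $\infty_{--}$, $O_{--}$ lie on $E^+$ and correspond to the rays through $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$.

The differential $(t\,dx-x\,dt)/(y_1y_2)$ is holomorphic on $E$, so its absolute value is an invariant metric on $E^+$. In this metric the four consecutive arcs between the above points have lengths $I_+,I_-,I_+,I_-$. The statement follows.
\end{proof}

\begin{proposition}\label{PropositionSliding}
Consider four distinct points of $\R^n$ with rational distances, and suppose that the edge $A_3A_4$ is free. Then the points $P$ of the line $A_3A_4$ for which $(A_1,A_2,A_3,P)$ lies in the orbit of $(A_1,A_2,A_3,A_4)$ are dense in this line.
\end{proposition}

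\begin{proof}
The curve $E$ and its marked points are defined over $\Q$. Let $\Lambda\subset E(\Q)$ be the subgroup generated by $O_{++}$, $O_{+-}$ and $\infty_{--}$. The translations by these points are $\tau_1$, $\tau_2$ and $\sigma$. By Theorem \ref{TheoremTranslations} and \S\ref{SectionFamily}, the image of the coset $d+\Lambda$ in $\P^5$ is contained in the orbit of $d$. By Lemma \ref{LemmaRotation}, the subgroup $\Lambda^+=\Lambda\cap E^+$ has index two in $\Lambda$ and contains the elements $\frac12$ and $\frac{\rho}{2}$ of $\R/\Z$.

Suppose that $\Lambda$ is finite. By Mazur's theorem \cite{Maz77}, an elliptic curve over $\Q$ has at most $16$ rational torsion points. So $\Lambda^+$ is a subgroup of $\R/\Z$ of order $2$, $4$, $6$ or $8$. Since $0<\frac\rho2<\frac12$, we get
\[
\frac{\rho}{2}\in\left\{\tfrac18,\ \tfrac16,\ \tfrac14,\ \tfrac13,\ \tfrac38\right\}.
\]
This contradicts the assumption that the edge is free.

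Thus $\Lambda^+$ is infinite, and $d+\Lambda^+$ is dense in $E^+$. For a point $(x:y_1:y_2:1)$ of $E^+$, the numbers $|y_1|,|y_2|,|x|$ are the distances from $A_1,A_2,A_3$ to the point with coordinate $x$ on the line $A_3A_4$. Every real $x$ occurs. As $G$ contains the sign changes, the proposition follows.
\end{proof}

The group $G$ contains the permutations of the vertices, so Proposition \ref{PropositionSliding} applies to any free edge $A_iA_j$, with $A_j$ as the moving vertex. Reversing the direction of the edge replaces $(z,z')$ by $(-\bar z,-\bar z')$ and $\rho$ by $1-\rho$. Hence, when the other three vertices are fixed, the freeness of $A_iA_j$ depends only on the line $A_iA_j$.

\subsection{Free pairs}

\begin{lemma}\label{LemmaRho}
\begin{enumerate}
\item The function $\rho$ is symmetric and real analytic on $\HH^2$.
\item Suppose that $z$ tends to a real number $c\neq0$ and $z'$ tends to a point of $\HH$. Then $\rho(z,z')$ tends to $1$ if $c>0$, and to $0$ if $c<0$.
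\item If $\operatorname{Re}z>0$ and $\operatorname{Re}z'>0$, then
\[
1-\rho(z,z')\leq\frac{|z-\bar z'|}{2\pi\sqrt{\operatorname{Re}z\,\operatorname{Re}z'}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $x=\tan\theta$ gives
\[
I_\pm=\int_0^{\pi/2}\frac{d\theta}{|\sin\theta\mp z\cos\theta|\,|\sin\theta\mp z'\cos\theta|}.
\]
The integrand is real analytic and the interval is compact, which proves the first statement.

If $c>0$, then $I_-$ has a finite limit, while $I_+\to\infty$ by Fatou's lemma. If $c<0$, the roles of $I_+$ and $I_-$ are exchanged. This proves the second statement.

For the third statement put $r=\operatorname{Re}z$ and $r'=\operatorname{Re}z'$. By the residue theorem,
\[
I_++I_-\geq\left|\int_{-\infty}^{\infty}\frac{dx}{(x-z)(x-\bar z')}\right|=\frac{2\pi}{|z-\bar z'|}.
\]
On the other hand,
\[
I_-\leq\int_0^\infty\frac{dx}{(x+r)(x+r')}\leq\int_0^\infty\frac{dx}{(x+\sqrt{rr'})^2}=\frac1{\sqrt{rr'}}.\qedhere
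\]
\end{proof}

\begin{corollary}\label{CorollaryGeneric}
Let $M$ be a connected real analytic manifold and let $(z,z')\colon M\to\HH^2$ be a real analytic map. Suppose that along some sequence in $M$ one of $z,z'$ tends to a non-zero real number and the other tends to a point of $\HH$. Then the pair $(z,z')$ is free on an open dense subset of $M$.
\end{corollary}

\begin{proof}
The pair fails to be free exactly on the zero set of the analytic function
\[
|z-z'|^2\left(\rho-\tfrac14\right)\left(\rho-\tfrac13\right)\left(\rho-\tfrac12\right)\left(\rho-\tfrac23\right)\left(\rho-\tfrac34\right).
\]
By Lemma \ref{LemmaRho} this function has a non-zero limit along the given sequence, so it does not vanish identically.
\end{proof}

\section{The group and its orbits}\label{SectionProofs}

\subsection{Proof of Theorem \ref{TheoremInfinite}}

The group $G_Z$ is a quotient of $G$, and the translations $\tau_1,\tau_2$ commute in $G$. In view of the last statement of Theorem \ref{TheoremTranslations}, it suffices to prove the following two propositions.

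\begin{proposition}\label{PropositionAbelian}
If $\tau_1^{\,m}\tau_2^{\,n}$ is trivial in $G_Z$, then $m=n=0$.
\end{proposition}

\begin{proof}
Fix a smooth Kummer's curve $E$ over $\C$. Let $D$ be the class of the divisors $X+\iota(X)$; it does not depend on $X$. Take any two points $X,Y\in E$ at which $y_1y_2\neq0$ and which have different images $(x:t)\in\P^1$.

By a linear change of $(x,t)$ we can arrange that $x=0$ at $X$ and $t=0$ at $Y$. By rescaling $y_1$ and $y_2$ we can further arrange that $Y=(1:1:1:0)$. Write $X=(0:a_1:a_2:1)$. In the new coordinates $E$ is again of the form (\ref{FormulaCurve}), with the same involution $\iota$, and
\[
X=O_{++},\qquad \iota(X)=O_{+-},\qquad Y=\infty_{++}.
\]
Choose $e\in\C$ such that $\Delta=0$ in (\ref{FormulaCM}). This presents $E$ as a fiber $E_b$ whose image lies in $Z$.

The map $\tau_1^{\,m}\tau_2^{\,n}$ is regular on $U$. If it is trivial in $G_Z$, then it is the identity on $Z\cap U$, and so on $E_b$. It follows that
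\[
m(X-Y)+n(\iota(X)-Y)\sim(m-n)X-(m+n)Y+nD\sim0 .
\]
This holds for all $(X,Y)$ in a Zariski dense open subset of $E\times E$. Varying $X$ and $Y$ separately, we get $m-n=m+n=0$.
\end{proof}

Let $\tau'$ be the conjugate of $\tau_1$ by the transposition of $A_1$ and $A_3$. It slides $A_4$ along the edge $A_1A_4$.

\begin{proposition}\label{PropositionFree}
For sufficiently large $N$ the elements $\tau_1^N$ and $\tau'^N$ freely generate a free subgroup of $G_Z$.
\end{proposition}

\begin{proof}
Fix a general real triangle $A_1A_2A_3$. The points of $Z$ with the corresponding value of $(e:a_1:a_2)$ form an open subset of a quartic surface $K\subset\P^3$. This is Cayley's tetrahedroid, which is a Kummer surface, see \cite[Ch.~IX]{Hud05} and \cite{Pat26}. Its minimal resolution $\widetilde K$ is a projective K3 surface. We use the following facts, see \cite{Huy16}. Every birational transformation of $\widetilde K$ is an automorphism. The lattice $\mathrm{NS}(\widetilde K)$ has signature $(1,r)$ for some $r$. The action of $\mathrm{Aut}(\widetilde K)$ on this lattice has finite kernel.

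Both $\tau_1$ and $\tau'$ preserve $(e:a_1:a_2)$. They and their inverses are regular at a general point of $K$, so they induce automorphisms of $\widetilde K$. By (\ref{FormulaCM}), $K$ is swept out by a one-parameter family of Kummer's curves, and $\tau_1$ preserves the general member of this family. Let $F\in\mathrm{NS}(\widetilde K)$ be the class of its strict transform, and define $F'$ for $\tau'$ in the same way. Then $F^2\geq0$ and $F'^2\geq0$. The two curves through a general real point of $K$ correspond to the different lines $A_3A_4$ and $A_1A_4$. They are distinct and they meet, so $F\cdot F'>0$.

The automorphism $\tau_1$ of $\widetilde K$ has infinite order. Indeed, rotate the line $A_3A_4$ in the plane of the triangle towards $A_3A_1$. By Lemma \ref{LemmaRho} the number $\rho\in(0,1)$ varies continuously and tends to $1$, so it takes irrational values. By Lemma \ref{LemmaRotation}, $\tau_1$ has infinite order on the corresponding curves. The same argument applies to $\tau'$.

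Thus $\tau_1$ induces an isometry of infinite order of $\mathrm{NS}(\widetilde K)$ which fixes $F$. The stabilizer of a vector of positive square is finite, so $F^2=0$. An isometry of infinite order of a hyperbolic lattice which fixes a non-zero isotropic vector is parabolic. Hence $\tau_1$ and $\tau'$ act on the associated hyperbolic space as parabolic isometries with fixed points $[F]$ and $[F']$ on the boundary. These points are distinct, because $F\cdot F'>0$.

Choose disjoint neighborhoods $\Omega,\Omega'$ of $[F],[F']$ in the boundary. For large $N$, every non-zero power of $\tau_1^N$ maps the complement of $\Omega$ into $\Omega$, and every non-zero power of $\tau'^N$ maps the complement of $\Omega'$ into $\Omega'$. By the ping-pong lemma, no non-trivial reduced word in $\tau_1^N$ and $\tau'^N$ acts trivially on $K$. Such a word is regular at a general point of $K\subset Z$, so it is non-trivial in $G_Z$.
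\end{proof}

\subsection{Proof of Theorem \ref{TheoremDense}}

First we show that the endpoint of a free edge can be moved almost anywhere.

\begin{lemma}\label{LemmaVertex}
Let $n\in\{2,3\}$ and let $(A_1,A_2,A_3,A_4)$ be a non-degenerate configuration in $\R^n$ with rational distances. Suppose that $A_iA_4$ is free for some $i$. Then the set $\Sigma$ of points $P$ such that $(A_1,A_2,A_3,P)$ lies in the orbit of $(A_1,A_2,A_3,A_4)$ is dense in $\R^n$.
\end{lemma}

\begin{proof}
We may assume that $i=3$. Call a line through $A_j$, $j\in\{1,2,3\}$, {\it free at} $A_j$ if the edge $A_jP$ of $(A_1,A_2,A_3,P)$ is free for the points $P\neq A_j$ of this line. By Proposition \ref{PropositionSliding}, if a line is free at $A_j$ and contains a point of $\Sigma$ other than $A_j$, then $\Sigma$ is dense in it. In particular, $\Sigma$ is dense in the line $\ell=A_3A_4$.

Let $\Pi$ be the plane through $\ell$ and $A_1$. Consider the circle of unit vectors at $A_1$ which lie in $\Pi$, and remove those parallel to $A_1A_2$ or $A_1A_3$. What remains is a finite union of open arcs. On each arc the pair $(z,z')$ of Definition \ref{DefinitionFree} is real analytic. The points $A_1,A_2,A_3$ are not collinear, so at an end of an arc one of $z,z'$ tends to a non-zero real number and the other to a point of $\HH$. By Corollary \ref{CorollaryGeneric}, the lines free at $A_1$ form an open dense subset of the pencil of lines through $A_1$ in $\Pi$. The lines joining $A_1$ to the points of $\Sigma\cap\ell$ are dense in this pencil. Therefore $\Sigma$ is dense in each line of a dense subset of the pencil, and so it is dense in $\Pi$. This finishes the proof for $n=2$.

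If $n=3$, then $A_2\notin\Pi$. The unit vectors at $A_2$ which are not parallel to $A_2A_1$ or $A_2A_3$ form a sphere with four punctures. By Corollary \ref{CorollaryGeneric}, the lines free at $A_2$ form an open dense subset of the set of all lines through $A_2$. The lines joining $A_2$ to the points of $\Sigma\cap\Pi$ are dense in this set. Hence $\Sigma$ is dense in $\R^3$.
\end{proof}

Now consider a configuration satisfying the hypothesis of Theorem \ref{TheoremDense}. After relabeling, the edge $A_3A_4$ is free, and the set $\Sigma$ of Lemma \ref{LemmaVertex} is dense.

For a point $P$ outside the line $A_1A_3$, consider the oriented edge $A_1A_3$ of the configuration $(A_1,A_2,A_3,P)$. In the associated pair, the number $z\in\HH$ corresponding to $A_2$ does not depend on $P$. The number $z'$ corresponding to $P$ is real analytic in $P$. It tends to a non-zero real number when $P$ tends to a point of the line other than $A_1$. We apply Corollary \ref{CorollaryGeneric} to each component of the complement of the line. It shows that, for $P$ in an open dense subset of $\R^n$, the configuration $(A_1,A_2,A_3,P)$ is non-degenerate and its edge $A_1A_3$ is free.

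The points of $\Sigma$ in this subset are still dense in $\R^n$. For each of them we apply Lemma \ref{LemmaVertex} with the third and the fourth vertices exchanged. We conclude that the pairs $(P',P)$ such that $(A_1,A_2,P',P)$ lies in the orbit are dense in $\R^n\times\R^n$. Every configuration whose first two points are distinct is similar to one which begins with $A_1,A_2$, and similar configurations define the same point of $\P^5$. The theorem follows. \qed

\subsection{Proof of Corollary \ref{CorollaryExamples}}

The vector $(2,5,7,6,8,4)$ is the vector of edges of a tetrahedron of volume $6$. For its edge $A_4A_1$ the law of cosines gives
\[
z=\frac{109+\sqrt{-663}}{14},\qquad z'=\frac{20+8\sqrt{-6}}{7}.
\]
Here $|z-\bar z'|^2<(69^2+66^2)/196<49$ and $\operatorname{Re}z\,\operatorname{Re}z'=\frac{1090}{49}>22$. By Lemma \ref{LemmaRho},
\[
1-\rho<\frac{7}{2\pi\sqrt{22}}<\frac14 .
\]

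For the edge $A_3A_2$ of $\left(2,5,\frac{20}{7},6,\frac87,\frac{41}{7}\right)$ we get
\[
z=\frac{19+\sqrt{-39}}{4},\qquad z'=\frac{161+5\sqrt{-39}}{28}.
\]
Here $|z-\bar z'|=\frac{20}{7}=d_{14}$, so the configuration is realized by the points $z,6,0,\bar z'$ of the complex plane. No three of them are collinear. Since $\operatorname{Re}z\,\operatorname{Re}z'=\frac{437}{16}>25$, Lemma \ref{LemmaRho} gives
\[
1-\rho<\frac{2}{7\pi}<\frac14 .
\]

In both cases $z\neq z'$ and $\rho>\frac34$. So the edge is free and Theorem \ref{TheoremDense} applies. All the configurations constructed in its proof are obtained by successive slides. By (\ref{FormulaCM}), a slide between rational points multiplies the volume by a rational number. Hence, after scaling, the approximating tetrahedra and quadrilaterals are rational. \qed

\end{document}
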